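\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[Quasi-log canonical pairs and log canonical centers]
{Quasi-log canonical pairs beyond log canonical centers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E30; Secondary 14B05, 14N30}
\keywords{quasi-log canonical pair, log canonical center,
crepant log structure, abundance, \'etale correspondence}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{conventions}{Conventions}
\newtheorem{say}[thm]{}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

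\begin{document}

\begin{abstract}
We compare quasi-log canonical pairs with unions of log canonical centers.
We construct a three-dimensional quasi-log canonical singularity that is not,
even formally, a union of log canonical centers of any log canonical pair.
We also show that abundance, and even numerical nonvanishing, fail for
irreducible projective quasi-log canonical surfaces. Both results come from
a gluing theorem that allows arbitrary \'etale correspondences of curves.
In the other direction, a quasi-log canonical pair defined by an effective
rational boundary in a quasi-projective ambient space is always locally a
union of log canonical centers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

A {\em quasi-log canonical pair} ({\em qlc pair}) $[X,\omega]$ consists of a
scheme $X$, an $\mathbb R$-line bundle $\omega$, and a proper morphism
$f:(Y,B_Y)\to X$ subject to the following conditions:
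\begin{itemize}
\item[(1)] $Y$ is a reduced divisor on a smooth variety $M$, and $B_Y=B|_Y$,
where $B$ has no component in $Y$ and $Y+\Supp B$ has simple normal crossings,
\item[(2)] $B_Y=B_Y^{\leq1}$,
\item[(3)] $K_Y+B_Y\sim_{\mathbb R}f^*\omega$, and
\item[(4)] $\mathcal O_X\to f_*\mathcal O_Y(\lceil-(B_Y^{<1})\rceil)$ is an
isomorphism.
\end{itemize}
It has a {\em $\mathbb Q$-structure} if $\omega$, $B_Y$ and the equivalence in
(3) are rational. The divisor $B_Y$ need not be effective.

The model for this notion, which is due to Ambro \cite{ambro}, is a union of
log canonical centers of a log canonical pair. Fujino's structure theorem
\cite[Theorem 1.7]{fujino-basic} shows that a {\em normal irreducible} qlc pair
is a generalized log canonical pair. However, qlc pairs are mainly used to
handle non-normal spaces. For those, the basic structural question is the
following.

\begin{que}\label{que}
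Is every qlc pair locally a union of log canonical centers of a log canonical
pair? Does abundance extend to qlc pairs, as the vanishing, cone and
basepoint-free theorems do?
\end{que}

We show that the answer to both parts is no. In our main theorem the
obstruction lies in the singularity itself, and no choice of $\omega$ or of
the ambient pair removes it.

\begin{thm}[Main Theorem]\label{thm-main}
Let $A$ be an elliptic curve, let $[2]:A\to A$ be multiplication by two, and
let $H$ be an ample line bundle on $A$. Put
$$
R=\Big\{(s_{ij})\in\bigoplus_{i,j\geq0}H^0\big(A,[2]^*H^i\otimes H^j\big)
\ \Big|\ s_{k0}=[2]^*s_{0k}\text{ for every }k\Big\}.
$$
Let $X=\Spec R$, an irreducible threefold, and let $o\in X$ be the vertex.
\begin{itemize}
\item[(i)] $[X,0]$ is a qlc pair.
\item[(ii)] Let $X_1$ be a union of log canonical centers of a log canonical
pair $(Z,\Delta)$ of any dimension, and let $z\in X_1$ be a closed point.
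Then $\widehat{\mathcal O}_{X_1,z}\not\simeq\widehat{\mathcal O}_{X,o}$.
The same holds for unions of centers of dlt crepant log structures.
\end{itemize}
\end{thm}

Crepant log structures in the sense of Koll\'ar are recalled in \ref{say-cls}.

For semi-log canonical pairs, semi-ampleness of the log canonical divisor
descends from the normalization (\cite{fujino-gongyo}, \cite{hacon-xu}).
For qlc pairs it does not, already in dimension two.

\begin{thm}[Failure of abundance]\label{thm-ab}
There are irreducible projective qlc surfaces $[S,\omega]$, where $\omega$ is a
line bundle whose pull-back to the normalization is semi-ample, of each of the
following two kinds.
\begin{itemize}
\item[(i)] $\omega\equiv0$, but $\omega$ is not torsion.
\item[(ii)] $\omega$ is nef of numerical dimension one, and $H^0(S,N)=0$ for
every line bundle $N$ with $N\equiv m\omega$ and $m>0$.
\end{itemize}
\end{thm}

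The next theorem locates the cause of these phenomena in the negative part of
$B_Y$.

\begin{thm}[Realization theorem]\label{thm-real}
Let $(X,\omega,f:(Y,B_Y)\to X)$ be a qlc pair with a $\mathbb Q$-structure.
Assume that $M$ is quasi-projective and that $B_Y$ is effective. Then every
point of $X$ has a Zariski open neighborhood that is isomorphic to a union of
log canonical centers of a log canonical pair of dimension $\dim Y+1$.
\end{thm}

Theorems \ref{thm-main} and \ref{thm-real} immediately give:

\begin{cor}\label{cor}
No neighborhood of $o\in X$ carries a qlc structure as in Theorem
\ref{thm-real}, for any $\omega$.
\end{cor}

All the examples come from one construction. Let $P$ be a smooth irreducible
projective surface and let $D=\sum_iD_i$ be a nonempty sum of disjoint smooth
irreducible curves. Let $\varphi_i:D_i\to W$ be finite \'etale morphisms onto a
smooth irreducible curve. Assume that there are ample line bundles $L_P$ on $P$
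and $H$ on $W$ with $L_P|_{D_i}\simeq\varphi_i^*H$. Let $\nu:P\to S$ be the
surface obtained by pinching $D$ to $W$ (see \ref{say-pinch}). For a tuple
$c=(c_i)$ of nonzero numbers, define a line bundle on $S$ by
\begin{equation}\label{eq-omega}
\omega_c=\big\{(\alpha,\beta)\in\nu_*\omega_P(D)\oplus\omega_W
\ \big|\ \Res_{D_i}\alpha=c_i\,\varphi_i^*\beta\text{ for every }i\big\}.
\end{equation}

\begin{thm}[Gluing theorem]\label{thm-glue}
If every $c_i$ is a positive rational number, then $[S,\omega_c]$ is a qlc pair.
\end{thm}

\begin{rem}[Scope]
Our examples are non-normal. We prove nothing new about normal qlc pairs, and
we do not settle the b-semi-ampleness conjecture
\cite[Conjecture 1.4]{fujino-basic}. Theorem \ref{thm-real} is a sufficient
condition, not a characterization. We also do not know whether Theorem
\ref{thm-main} has a two-dimensional analogue.
\end{rem}

\begin{say}[Comments on related papers]
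The theory of quasi-log schemes is developed in \cite{ambro} and
\cite[Chapter 6]{fujino-foundations}. Quasi-projective semi-log canonical pairs
are qlc by \cite{fujino-slc}. Koll\'ar \cite[Chapter 4]{kollar} built a parallel
theory with effective boundaries, in which every center has a well-defined
source and spring. His uniqueness theorem is the tool behind Theorem
\ref{thm-main} (ii), and that result separates the two theories.

The b-semi-ampleness of the moduli part of an lc-trivial fibration with
generically effective boundary was proved in \cite{bfmt}. That paper also gives
Hodge bundles that are not semi-ample, because integrability or torsion of the
combinatorial monodromy fails. Theorem \ref{thm-ab} is close in spirit to those
examples and to Koll\'ar's normal crossing surfaces in \cite{kollar-two}.
For recent work on abundance for log canonical pairs, see \cite{abundance}; we
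do not use it. The \'etale correspondences with infinite orbits used in Theorem
\ref{thm-ab} (ii) are classical (see \cite{mochizuki}). The proof of Theorem
\ref{thm-real} is a relative form of Koll\'ar's method of making a simple normal
crossing variety into an exceptional divisor (see \cite[Section 3.4]{kollar}).
\end{say}

The paper is arranged as follows. Section \ref{sec2} collects the results that
we quote. In Section \ref{sec3} we prove the gluing theorem. The key point is
that a ruled surface with a non-effective boundary can encode the trace map of
a finite cover. Section \ref{sec4} proves Theorem \ref{thm-ab}. Section
\ref{sec5} proves the main theorem, and Section \ref{sec6} proves Theorem
\ref{thm-real}.

\begin{conventions}
All schemes are separated and of finite type over $\mathbb C$. Unions of centers
carry the reduced structure. Our notation for pairs follows
\cite{fujino-foundations}.
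\end{conventions}

\section{Preliminaries}\label{sec2}

\begin{say}[Simple normal crossing pairs]\label{say-snc}
A pair $(Y,B_Y)$ is a {\em simple normal crossing pair} if condition (1) holds
Zariski locally on $Y$. By \cite[Theorem 4.9]{fujino-pull}, if such a pair and a
proper morphism $f:Y\to X$ satisfy (2), (3) and (4), then $[X,\omega]$ is a qlc
pair. We need this only when $Y$ is quasi-projective.
\end{say}

\begin{say}[Pinching]\label{say-pinch}
Let $P$ be a projective scheme, let $D\subset P$ be a closed subscheme, and let
$\varphi:D\to W$ be finite and surjective. By \cite{ferrand}, the pushout
$\nu:P\to S$ exists as a scheme. The morphism $\nu$ is finite, it is an
isomorphism over the complement of the closed subscheme $W\subset S$, and
$$
\mathcal O_S=\{(u,h)\in\nu_*\mathcal O_P\oplus\mathcal O_W\mid u|_D=\varphi^*h\}.
$$
Line bundles on $P$ and $W$, together with an isomorphism of their pull-backs to
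$D$, glue to a line bundle on $S$. The glued bundle is ample if the bundle on
$P$ is ample.
\end{say}

\begin{say}[Crepant log structures]\label{say-cls}
A {\em dlt crepant log structure} is a projective surjective morphism
$h:(T,\Theta)\to U$ with connected fibers between normal irreducible varieties,
where $(T,\Theta)$ is dlt and $K_T+\Theta\sim_{\mathbb Q,h}0$. A {\em stratum}
is $T$ itself or a log canonical center of $(T,\Theta)$. A {\em center} is the
image of a stratum. A {\em source} of a center $\Xi$ is a stratum that is
minimal among those with image $\Xi$.

The boundary of a log canonical pair can locally be made rational without
changing the log canonical centers. A dlt modification is then a dlt crepant
log structure, and the log canonical centers are among its centers.
\end{say}

The following is contained in \cite[Theorem 4.40, Corollaries 4.41 and 4.42,
Theorem 4.45]{kollar}. For the normality statement, see also
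\cite[Lemma 6.3.9]{fujino-foundations}.

\begin{thm}[Koll\'ar]\label{thm-kollar}
Let $h:(T,\Theta)\to U$ be a dlt crepant log structure.
\begin{itemize}
\item[(i)] An intersection of centers is a union of centers. Each center is
normal outside the union of the centers properly contained in it.
\item[(ii)] A stratum whose image contains a center $\Xi$ contains a source of
$\Xi$.
\item[(iii)] Any two sources of $\Xi$ are $\mathbb P^1$-linked. In particular,
they are birational over $\Xi$, and they are joined by a chain of sources of
$\Xi$ in which consecutive members lie in a common stratum with image $\Xi$.
\item[(iv)] Let $T'$ be a stratum, with Stein factorization $T'\to U'\to U$.
By adjunction, $T'\to U'$ is a dlt crepant log structure whose strata are the
strata of $T$ contained in $T'$. The preimage in $U'$ of a center is a union of
centers.
\end{itemize}
\end{thm}

\begin{lem}\label{lem-ext}
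If $(T,\Theta)$ is dlt, then every rational map from $T$ to an elliptic curve is
a morphism.
\end{lem}

\begin{proof}
The map is a morphism on a resolution of $T$. The fibers of the resolution are
rationally chain connected by \cite{hacon-mckernan}, so each is mapped to a
point. Since $T$ is normal, the morphism descends.
\end{proof}

\section{Proof of the gluing theorem}\label{sec3}

We begin with the surface that encodes the trace map.

\begin{lem}\label{lem-link}
Let $p:E\to C$ be a finite \'etale morphism of degree $k$ between smooth
projective curves, with $C$ connected. Then there is a smooth projective surface
$g:\Gamma\to C$ with generic fiber $\mathbb P^1$, containing a copy of $E$ over
$C$ and a section $C'$ disjoint from $E$, with the following properties.
\begin{itemize}
\item[(i)] There is a section $\sigma$ of $\omega_{\Gamma/C}(E+C')$ with residue
$1$ along $E$ and residue $-k$ along $C'$. Its zero divisor $N$ is disjoint from
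$E+C'$ and has simple normal crossing support.
\item[(ii)] Restriction to $E$ is an isomorphism
$g_*\mathcal O_\Gamma(N)\simeq p_*\mathcal O_E$. The section that restricts to
$u$ on $E$ restricts to $\frac1k\Tr(u)$ on $C'$.
\item[(iii)] Some $g$-ample line bundle is trivial on $E+C'$.
\end{itemize}
\end{lem}

\begin{proof}
Choose a rational function on $E$ that separates the points of the geometric
generic fiber of $p$. Blow up $C\times\mathbb P^1$ until the strict transforms
of its graph and of $C\times\{\infty\}$ are smooth and disjoint. These are $E$
and $C'$.

We have $g_*\omega_{\Gamma/C}=0$ and $R^1g_*\omega_{\Gamma/C}\simeq\mathcal O_C$.
Since $p$ is \'etale, taking residues gives an exact sequence
\begin{equation}\label{eq-res}
0\to g_*\omega_{\Gamma/C}(E+C')\to p_*\mathcal O_E\oplus\mathcal O_C
\xrightarrow{\ (u,v)\mapsto\Tr(u)+v\ }\mathcal O_C.
\end{equation}
This remains true after further blow-ups of points. Let $\sigma$ be the section
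corresponding to $(1,-k)$. Its residues vanish nowhere, so $N$ is disjoint from
$E+C'$. Blowing up points of $\Supp N$ gives (i). Multiplication by $\sigma$
identifies $\mathcal O_\Gamma(N)$ with $\omega_{\Gamma/C}(E+C')$, so (ii) follows
from \eqref{eq-res}.

For (iii), take a smooth curve $G_0$ that meets $E+C'$ transversally and such
that $G_0-E-C'$ is ample. Let $\mu$ be the blow-up of $G_0\cap(E+C')$. This does
not affect (i) or (ii). The strict transform of $G_0$ is disjoint from the
strict transforms $\widetilde E$ and $\widetilde C'$. It is linearly equivalent
to $\mu^*(G_0-E-C')+\widetilde E+\widetilde C'$, so it is positive on every
vertical curve.
\end{proof}

By \ref{say-snc}, the next proposition implies Theorem \ref{thm-glue}.

\begin{prop}\label{prop-glue}
In the setting of Theorem \ref{thm-glue}, there are a projective simple normal
crossing pair $(Y,B_Y)$ of dimension three and a morphism $f:Y\to S$ such that
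$B_Y=B_Y^{\leq1}$ is integral,
$$
\omega_Y(B_Y)^{\otimes2}\simeq f^*\omega_c^{\otimes2},
\qquad\text{and}\qquad
\mathcal O_S=f_*\mathcal O_Y(\lceil-(B_Y^{<1})\rceil).
$$
\end{prop}

\begin{proof}
We proceed in four steps.
\setcounter{step}{0}

\begin{step}[The components]
Choose a connected \'etale Galois cover $q:W'\to W$, with group $G$, that
factors through every $\varphi_i$. Let $e_i$ be the degree of $W'\to D_i$.
Choose $\lambda\in\mathbb Q_{>0}$ such that every $m_i=c_i/(\lambda e_i)$ is an
integer. Let $E_i$ be the disjoint union of $m_i$ copies of $W'$. Then
$E_i\to D_i$ is \'etale of degree $k_i=m_ie_i$, and
\begin{equation}\label{eq-const}
\lambda k_i=c_i.
\end{equation}
Lemma \ref{lem-link} gives $g_i:\Gamma_i\to D_i$, a section $D_i'$, a form
$\sigma_i$ and a divisor $N_i$.

Let $Q$ be the blow-up of a smooth projective toric surface at $|G|+\sum_im_i$
distinct torus fixed points, and let $\partial Q$ be its toric boundary. Label
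the exceptional curves as $Q_\gamma$ for $\gamma\in G$ and $Q_{ij}$ for
$1\leq j\leq m_i$. Identify each of them with $\mathbb P^1$, with coordinate
$t$, so that its torus fixed points are $0$ and $\infty$.

The components $(Y_\ast,\Theta_\ast)$ of $Y$ are
\begin{align*}
Y_P&=P\times\mathbb P^1,&
\Theta_P&=D\times\mathbb P^1+P\times\{0,\infty\},\\
Y_i&=\Gamma_i\times\mathbb P^1,&
\Theta_i&=(E_i+D_i'-N_i)\times\mathbb P^1+\Gamma_i\times\{0,\infty\},\\
Y_\pm&=W'\times Q,&
\Theta_\pm&=W'\times\partial Q.
\end{align*}
They map to $S$, the first through $P$ and the others through $W$.
\end{step}

\begin{step}[The gluing]
We make the following identifications over $S$.
\begin{itemize}
\item[(a)] For $\gamma\in G$, glue $W'\times Q_\gamma\subset Y_+$ to
$W'\times Q_\gamma\subset Y_-$ by $\gamma\times\mathrm{id}$.
\item[(b)] Glue $W'\times Q_{ij}\subset Y_+$ to the $j$-th component of
$E_i\times\mathbb P^1\subset Y_i$.
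\item[(c)] Glue $D_i'\times\mathbb P^1\subset Y_i$ to
$D_i\times\mathbb P^1\subset Y_P$.
\end{itemize}
By \ref{say-pinch} we obtain $f:Y\to S$. Let $B_Y$ be what remains of the
divisors $\Theta_\ast$ after the glued divisors are removed. On each component
the glued divisors are smooth and pairwise disjoint. Each is the product of a
curve with $\mathbb P^1$, and from both sides $B_Y$ cuts it transversally along
$t=0$ and $t=\infty$, with coefficient one. Hence $(Y,B_Y)$ is a simple normal
crossing pair with $B_Y=B_Y^{\leq1}$.

To see that $Y$ is projective, take an ample line bundle $\mathcal A_Q$ on $Q$
of degree one on each exceptional curve. Let $\mathcal A_i$ be the line bundle
on $\Gamma_i$ given by Lemma \ref{lem-link} (iii). For $m\gg0$, the bundles
$$
L_P^m\boxtimes\mathcal O(1),\qquad
(\mathcal A_i\otimes g_i^*\varphi_i^*H^m)\boxtimes\mathcal O(1),\qquad
q^*H^m\boxtimes\mathcal A_Q
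$$
are ample on the respective components and are isomorphic along the glued
divisors. So they glue to an ample line bundle.
\end{step}

\begin{step}[The log canonical divisor]
We have $\nu^*\omega_c=\omega_P(D)$ and $\omega_c|_W=\omega_W$. Let
$\theta=\frac{dx}x\wedge\frac{dy}y$, where $x,y$ are coordinates on the torus of
$Q$. Define isomorphisms
$f^*\omega_c|_{Y_\ast}\simeq\omega_{Y_\ast}(\Theta_\ast)$ by
$$
\alpha\mapsto\alpha\wedge\frac{dt}t\ \text{ on }Y_P,\qquad
\beta\mapsto\lambda\,\beta\wedge\sigma_i\wedge\frac{dt}t\ \text{ on }Y_i,\qquad
\beta\mapsto\lambda\,\beta\wedge\theta\ \text{ on }Y_\pm,
$$
where pull-backs are understood.

Along the divisors in (a) and (b), both residues are
$\pm\lambda\beta\wedge dt/t$. Along the divisor in (c), the residue from $Y_i$
is $\pm\lambda k_i\beta\wedge dt/t$, and by \eqref{eq-omega} the residue from
$Y_P$ is $\pm c_i\beta\wedge dt/t$. These agree up to sign by \eqref{eq-const}.
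Therefore the squares of the isomorphisms glue to
$f^*\omega_c^{\otimes2}\simeq\omega_Y(B_Y)^{\otimes2}$.
\end{step}

\begin{step}[The direct image]
The divisor $\lceil-(B_Y^{<1})\rceil=\sum_iN_i\times\mathbb P^1$ is disjoint
from the singular locus of $Y$. By Lemma \ref{lem-link} (ii), a local section of
its direct image is a tuple
$$
u\in\nu_*\mathcal O_P,\qquad u_i\in\mathcal O_{E_i},\qquad
h_\pm\in q_*\mathcal O_{W'}
$$
satisfying the conditions imposed by (a), (b) and (c).

Condition (a) says that $h_+=\gamma^*h_-$ for every $\gamma\in G$. Equivalently,
$h_+=h_-=q^*h$ for a unique $h\in\mathcal O_W$. Condition (b) says that $u_i$ is
the pull-back of $h$. Condition (c) then says that
$$
u|_{D_i}=\tfrac1{k_i}\Tr(u_i)=\varphi_i^*h.
$$
Thus the tuples are exactly the local sections $(u,h)$ of $\mathcal O_S$.
\end{step}
This completes the proof.
\end{proof}

\section{On abundance}\label{sec4}

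\begin{say}[The surface of a correspondence]\label{say-torus}
Let $\varphi_0,\varphi_\infty:C\to W$ be finite \'etale morphisms of smooth
irreducible projective curves, and let $H$ be ample on $W$. Put
$$
\pi:P=\mathbb P_C(\varphi_0^*H\oplus\varphi_\infty^*H)\to C.
$$
The two summands give disjoint sections $D_0$ and $D_\infty$. The bundle
$L_P=\mathcal O_P(1)$ is ample, and $L_P|_{D_i}=\varphi_i^*H$. So Theorem
\ref{thm-glue} applies. We obtain an irreducible projective surface $S$ with an
ample line bundle $L$, and $[S,\omega_c]$ is qlc for every
$c=(c_0,c_\infty)\in\mathbb Q_{>0}^2$. Moreover
$$
\nu^*\omega_c=\omega_P(D_0+D_\infty)\simeq\pi^*\omega_C.
$$
Under this isomorphism, $\pi^*\eta$ has residue $\eta$ along $D_0$ and $-\eta$
along $D_\infty$.

Suppose that $C=W=A$ is an elliptic curve, $\varphi_0=[2]$ and
$\varphi_\infty=\mathrm{id}$. Then $\omega_c\equiv0$. Since $[2]^*$ doubles a
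holomorphic one-form, \eqref{eq-omega} shows that
\begin{equation}\label{eq-tors}
\omega_c^{\otimes m}\simeq\mathcal O_S
\quad\Longleftrightarrow\quad(-2c_0/c_\infty)^m=1.
\end{equation}
\end{say}

\begin{proof}[Proof of Theorem \ref{thm-ab}]
For (i), take $c=(1,1)$ in \eqref{eq-tors}.

For (ii), let $\mathfrak B$ be an indefinite quaternion division algebra over
$\mathbb Q$. Let $\Lambda$ be a torsion-free subgroup of finite index in the
group of norm one units of a maximal order. Then $W=\Lambda\backslash\mathbb H$
is a projective curve of genus at least two, where $\mathbb H$ is the upper half
plane. The algebra $\mathfrak B$ contains an imaginary quadratic field. Choose a
nonzero element $\gamma$ of this field such that $\gamma/\overline\gamma$ is not
a root of unity. It acts on $\mathbb H$ as a rotation of infinite order.

The group $\Lambda_0=\Lambda\cap\gamma^{-1}\Lambda\gamma$ has finite index in
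$\Lambda$. Put $C=\Lambda_0\backslash\mathbb H$, and let
$\varphi_0,\varphi_\infty:C\to W$ be induced by $\tau\mapsto\tau$ and
$\tau\mapsto\gamma\tau$. Let $S$ be the resulting surface and put
$\omega=\omega_{(1,1)}$. Its pull-back $\pi^*\omega_C$ is semi-ample of
numerical dimension one.

Let $N\equiv m\omega$ with $m>0$, and suppose that $s$ is a nonzero section of
$N$. The bundle $\nu^*N$ has degree zero on the fibers of $\pi$ and positive
degree on $D_0$. So the zero divisor of $\nu^*s$ is $\pi^*Z_C$ for a nonzero
effective divisor $Z_C$ on $C$. Let $Z_W$ be the zero divisor of $s|_W$.
Restricting to $D_0$ and to $D_\infty$ gives
$$
\varphi_0^*Z_W=Z_C=\varphi_\infty^*Z_W.
$$
Hence the preimage of $\Supp Z_W$ in $\mathbb H$ is invariant under $\gamma$.
It is also infinite, closed and discrete. This is impossible, because the
$\gamma$-orbit of every point other than the fixed point is dense in a circle.
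\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec5}

Let $(S,L)$ be the surface of \ref{say-torus} for $\varphi_0=[2]$ and
$\varphi_\infty=\mathrm{id}$. By \ref{say-pinch}, the ring in Theorem
\ref{thm-main} is $R=\bigoplus_{k\geq0}H^0(S,L^k)$.

\begin{proof}[Proof of Theorem \ref{thm-main} {\em (i)}]
Apply Proposition \ref{prop-glue} with $c=(1,2)$. By \eqref{eq-tors} we get
$f:(Y,B_Y)\to S$ with $K_Y+B_Y\sim_{\mathbb Q}0$. Put
$$
p:\widetilde Y=\Spec_Y\bigoplus_{k\geq0}f^*L^k\to Y,\qquad
B_{\widetilde Y}=p^*B_Y+Y_0,
$$
where $Y_0$ is the zero section. This is a quasi-projective simple normal
crossing pair with $B_{\widetilde Y}=B_{\widetilde Y}^{\leq1}$, and
$$
K_{\widetilde Y}+B_{\widetilde Y}\sim p^*(K_Y+B_Y)\sim_{\mathbb Q}0.
$$
The natural morphism $\widetilde Y\to X$ is projective because $L$ is ample.
The projection formula gives
$$
H^0\big(\widetilde Y,
\mathcal O_{\widetilde Y}(\lceil-(B_{\widetilde Y}^{<1})\rceil)\big)
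=\bigoplus_{k\geq0}H^0(S,L^k)=R.
$$
So $[X,0]$ is a qlc pair by \ref{say-snc}.
\end{proof}

\begin{say}[The geometry of $X$]\label{say-geom}
The normalization $X^\nu$ of $X$ is the spectrum of
$\bigoplus_{i,j}H^0(A,[2]^*H^i\otimes H^j)$. It has a single point over $o$.
Consider the rank two vector bundle
$$
a:\widehat X=\Spec_A\bigoplus_{i,j\geq0}[2]^*H^i\otimes H^j\longrightarrow A.
$$
The morphism $\widehat X\to X^\nu$ contracts the zero section, which we denote
by $A$ again, and is an isomorphism elsewhere. Let
$F_0,F_\infty\subset\widehat X$ be the two line subbundles, corresponding to
$j=0$ and to $i=0$. Then $F_0\cap F_\infty=A$.

The non-normal locus of $X$ is the normal surface
$V=\Spec\bigoplus_kH^0(A,H^k)$. Its preimage in $\widehat X$ is
$F_0\cup F_\infty$. Let $b:\widehat V=\Spec_A\bigoplus_kH^k\to A$ be the line
bundle that resolves $V$. Both $F_0\to V$ and $F_\infty\to V$ lift to finite
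morphisms to $\widehat V$, and
\begin{equation}\label{eq-ab}
b=[2]\circ a\ \text{ on }F_0,\qquad b=a\ \text{ on }F_\infty.
\end{equation}
Finally, $\widehat X$ and $\widehat V$ are the normalizations of the graphs of
the rational maps $X^\nu\dashrightarrow A$ and $V\dashrightarrow A$. By Lemma
\ref{lem-ext}, every dominant morphism from a dlt pair to $X$ (resp.~$V$)
therefore lifts to $\widehat X$ (resp.~$\widehat V$).
\end{say}

Let $\alpha:\Sigma\to A$ be a surjective morphism from a normal irreducible
projective variety. We write $\ind(\alpha)$ for the degree over $A$ of its Stein
factorization. This number depends only on the birational class of $\Sigma$ over
$A$, and $\ind([2]\circ\alpha)=4\ind(\alpha)$.

\begin{proof}[Proof of Theorem \ref{thm-main} {\em (ii)}]
By \ref{say-cls}, it suffices to treat a dlt crepant log structure
$h:(\mathcal Y,\Delta_{\mathcal Y})\to Z$. Suppose that $X_1\subset Z$ is a union
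of centers and that
$\widehat{\mathcal O}_{X_1,z}\simeq\widehat{\mathcal O}_{X,o}$. We will find a
nonempty finite set of positive integers that is stable under multiplication
by $4$.
\setcounter{step}{0}

\begin{step}
By Artin approximation \cite[Corollary 2.6]{artin}, $(X_1,z)$ and $(X,o)$ have a
common \'etale neighborhood. Locally it is induced by an \'etale neighborhood of
$z$ in $Z$ (\cite[Proposition 18.1.1]{ega}). After this base change, there is an
\'etale morphism $X_1\to X$ that sends $z$ to $o$.

Both $X$ and $V$ are unibranch at $o$. After shrinking $Z$, we may assume that
$X_1$ and the preimage of $V$ are irreducible, and that $z$ is the only point
over $o$. We pull back all the varieties of \ref{say-geom} to $X_1$ and keep
their names. The morphisms $a$ and $b$, the relation \eqref{eq-ab}, and the
fibers over the vertex are unchanged.

Now $X\subset Z$ is a center. Its non-normal locus $V$ has codimension one in
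$X$. By Theorem \ref{thm-kollar} (i), $V$ is also a center.
\end{step}

\begin{step}
Let $T\subset\mathcal Y$ be a source of $X$. By \ref{say-geom}, $T$ maps to
$\widehat X$. Let $T\to U\to\widehat X$ be the Stein factorization. Then
$T\to U$ is a dlt crepant log structure.

Every component of the preimage of $F_0$ or $F_\infty$ in $U$ has dimension two,
and hence dominates $V$. Away from $z$, the variety $U$ agrees with the Stein
factorization of $T\to Z$. By Theorem \ref{thm-kollar} (iv), all these components
are centers of $T\to U$. By Theorem \ref{thm-kollar} (i), the preimage of
$A=F_0\cap F_\infty$ in $U$ is a union of centers as well.

Let $\Sigma$ be a stratum with $h(\Sigma)=\{z\}$, and let $\alpha:\Sigma\to A$ be
a morphism. We call $\Sigma$ {\em $\alpha$-minimal} if $\alpha$ is surjective on
$\Sigma$ but on no smaller stratum. By the previous paragraph, the set
$$
\mathcal D=\{\ind(a|_\Sigma)\mid\Sigma\subset T\text{ is $a$-minimal}\}
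$$
is nonempty. It is finite because there are only finitely many strata.
\end{step}

\begin{step}
Take an $a$-minimal stratum $\Sigma\subset T$ and put $d=\ind(a|_\Sigma)$. Its
image $\Xi\subset U$ is a curve, finite over $A$, and $\Sigma$ is a source of
$\Xi$.

Choose a component of the preimage of $F_0$ that contains $\Xi$, and let
$T_0\subset T$ be a source of it. By Theorem \ref{thm-kollar} (ii) and (iii),
$T_0$ contains a source $\Sigma_0$ of $\Xi$, and $\Sigma_0$ is birational to
$\Sigma$ over $\Xi$. By \eqref{eq-ab}, $\Sigma_0$ is $b$-minimal and
$$
\ind(b|_{\Sigma_0})=4d.
$$
Let $T_\infty\subset T$ be a source of any component of the preimage of
$F_\infty$.

A stratum contained in $T_0$ that dominates $V$ has two-dimensional image in
$U$, so it equals $T_0$. The same holds for $T_\infty$. Thus $T_0$ and $T_\infty$
are both sources of $V$ for $h:\mathcal Y\to Z$.
\end{step}

\begin{step}
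By Theorem \ref{thm-kollar} (iii), there are sources $T_0,T_1,\ldots,T_m=T_\infty$
of $V$ and strata $W_j\supset T_{j-1}\cup T_j$ with $h(W_j)=V$. By
\ref{say-geom}, all of them map to $\widehat V$, and hence to $A$ by $b$. These
morphisms are compatible with the inclusions, since this is so over
$V\setminus\{z\}$.

We claim that each $T_j$ contains a $b$-minimal stratum $\Sigma_j$ with
$\ind(b|_{\Sigma_j})=4d$. Suppose that $\Sigma_{j-1}$ has been found. Let
$W_j\to U_j\to\widehat V$ be the Stein factorization, so that $W_j\to U_j$ is a
dlt crepant log structure. Then $\Sigma_{j-1}$ is a source of its image
$\Xi_j\subset U_j$, a curve that is finite over $A$. The surface $U_j$ is
irreducible and finite over $\widehat V$, so $T_j$ maps onto $U_j$. By Theorem
\ref{thm-kollar} (ii) and (iii), $T_j$ contains a source $\Sigma_j$ of $\Xi_j$,
and it is birational to $\Sigma_{j-1}$ over $\Xi_j$. This proves the claim.
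\end{step}

On $T_m=T_\infty$ we have $b=a$ by \eqref{eq-ab}. So $\Sigma_m\subset T$ is
$a$-minimal, and $4d\in\mathcal D$. Since $d\in\mathcal D$ was arbitrary, this
contradicts the finiteness of $\mathcal D$.
\end{proof}

\section{Effective boundaries}\label{sec6}

To prove the realization theorem, we change the ambient space of $Y$ so that $f$
extends to a birational contraction.

\begin{proof}[Proof of Theorem \ref{thm-real}]
Fix a closed point $x\in X$. After shrinking $X$ and $M$, we may assume the
following. The scheme $X$ is connected and closed in $\mathbb A^N$, with
coordinate functions $g_1,\ldots,g_N$. The variety $M$ is irreducible, and the
coefficients of $B$ lie in $[0,1]\cap\mathbb Q$. For some $m>0$, the divisor $mB$
is integral and $m(K_Y+B_Y)\sim0$. Since $B_Y$ is effective, (4) says that
$f_*\mathcal O_Y=\mathcal O_X$.
\setcounter{step}{0}

\begin{step}[A new ambient space]
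Choose a smooth projective compactification $\overline M$ whose boundary
$\partial$ is a divisor, and let $\overline Y$ be the closure of $Y$. For some
$k$, every $f^*g_j$ extends to a section of
$\mathcal O_{\overline Y}(k\partial)$. Choose a divisor $H$ on $\overline M$ such
that $H$ and $H-\overline Y$ are very ample and
$H^1(\overline M,\mathcal O(H+k\partial-\overline Y))=0$. Let $h$ be a general
section of $\mathcal O(H)$. By this vanishing, there are sections
$\widetilde g_j$ of $\mathcal O_M(H)$ with
$\widetilde g_j|_Y=f^*g_j\cdot h|_Y$.

Let $y$ be the section of $\mathcal O_M(Y)$ that defines $Y$. Let $v$ be the
tautological section on the total space of $\mathcal O_M(Y-H)$. Inside this total
space, put
$$
\mu:M^\circ=\{y=hv\}\longrightarrow M,\qquad
Y^\circ=\{v=0\}\subset M^\circ,\qquad B^\circ=\mu^*B.
$$
Then $Y^\circ\simeq Y$ is a Cartier divisor, and
$\mathcal O(-Y^\circ)\simeq\mu^*\mathcal O_M(H-Y)$.

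The morphism $\mu$ is an isomorphism over $\{h\neq0\}$. By Bertini's theorem,
over $\{h=0\}$ the variety $M^\circ$ is \'etale locally the product of a toric
hypersurface $\{x_1\cdots x_p=hv\}$ with an affine space, and $Y^\circ+B^\circ$
is at most the toric boundary. Hence $M^\circ$ is normal and irreducible, and
$(M^\circ,Y^\circ+B^\circ)$ is log canonical. By adjunction,
\begin{equation}\label{eq-adj}
(K_{M^\circ}+Y^\circ+B^\circ)|_{Y^\circ}=K_Y+B_Y.
\end{equation}
\end{step}

\begin{step}[The contraction]
Locally we can write $\widetilde g_j=g_j'h+r_jy$, where $g_j'$ extends $f^*g_j$.
So $\widetilde g_j/h=g_j'+r_jv$ is regular on $M^\circ$ and restricts to $f^*g_j$
on $Y^\circ$. Let $b_1,\ldots,b_r$ be a basis of
$H^0(\overline M,\mathcal O(H-\overline Y))$, and put
$$
\Phi=(\widetilde g_1/h,\ldots,\widetilde g_N/h,\ b_1v,\ldots,b_rv):
M^\circ\to\mathbb A^N\times\mathbb A^r.
$$
Then $\Phi^{-1}(\mathbb A^N\times0)=Y^\circ$ and $\Phi|_{Y^\circ}=f$. Outside
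$Y^\circ$ the morphism $\Phi$ is injective. Indeed, the ratios of the $b_lv$
determine the point of $M$, and their values then determine $v$.

Embed $M^\circ$ as a dense open set in a normal variety $M'$ that is projective
over $\mathbb A^{N+r}$. Let $\rho:M'\to Z'$ be the Stein factorization. It is
birational. A fiber of $f$ is connected and proper, and it is open in the
corresponding fiber of $M'\to\mathbb A^{N+r}$. Therefore it is a fiber of $\rho$.

Put $Z=Z'\setminus\rho(M'\setminus M^\circ)$, and replace $M^\circ$ with
$\rho^{-1}(Z)$, which still contains $Y^\circ$. Now $\rho:M^\circ\to Z$ is
projective and birational, and its positive-dimensional fibers are fibers of $f$.
The morphism $f$ factors through the reduced closed subscheme $\rho(Y^\circ)$,
which is finite over $X$. Since $f_*\mathcal O_Y=\mathcal O_X$, we get
$\rho(Y^\circ)\simeq X$.
\end{step}

\begin{step}[Descent of the log canonical divisor]
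Put $L=m(K_{M^\circ}+Y^\circ+B^\circ)$. By \eqref{eq-adj}, $L$ is trivial on
$Y^\circ$, and so it is numerically trivial over $Z$. The divisor $-Y^\circ$ is
$\rho$-ample. Hence $L-Y^\circ-(K_{M^\circ}+Y^\circ+B^\circ)$ is $\rho$-ample.
The relative Kodaira vanishing theorem for log canonical pairs
(\cite[Theorem 5.6.4]{fujino-foundations}) gives
$$
R^1\rho_*\mathcal O_{M^\circ}(L-Y^\circ)=0.
$$
Thus a nowhere vanishing section of $L|_{Y^\circ}$ lifts over a neighborhood of
$x$. After shrinking $Z$ around $x$, we have $L\sim0$.
\end{step}

Put $\Delta=\rho_*(Y^\circ+B^\circ)$. Then $m(K_Z+\Delta)\sim0$ and
$K_{M^\circ}+Y^\circ+B^\circ=\rho^*(K_Z+\Delta)$. So $(Z,\Delta)$ is log
canonical, and $X\simeq\rho(Y^\circ)$ is a union of its log canonical centers.
\end{proof}

\begin{thebibliography}{BFMT}

\bibitem[Am]{ambro}
F.~Ambro, Quasi-log varieties,
Proc. Steklov Inst. Math. \textbf{240} (2003), 214--233.

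\bibitem[Ar]{artin}
M.~Artin, Algebraic approximation of structures over complete local rings,
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{36} (1969), 23--58.

\bibitem[BFMT]{bfmt}
B.~Bakker, S.~Filipazzi, M.~Mauri, J.~Tsimerman,
Baily--Borel compactifications of period images and the b-semiampleness
conjecture, preprint (2025). arXiv:2508.19215

\bibitem[Fe]{ferrand}
D.~Ferrand, Conducteur, descente et pincement,
Bull. Soc. Math. France \textbf{131} (2003), 553--585.

\bibitem[Fn1]{fujino-slc}
O.~Fujino, Fundamental theorems for semi log canonical pairs,
Algebr. Geom. \textbf{1} (2014), 194--228.

\bibitem[Fn2]{fujino-pull}
O.~Fujino, Pull-back of quasi-log structures,
Publ. Res. Inst. Math. Sci. \textbf{53} (2017), 241--259.

\bibitem[Fn3]{fujino-foundations}
O.~Fujino, {\em Foundations of the minimal model program},
MSJ Memoirs \textbf{35}, Mathematical Society of Japan, 2017.

\bibitem[Fn4]{fujino-basic}
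O.~Fujino, Fundamental properties of basic slc-trivial fibrations,
preprint (2018), version of March 2020.

\bibitem[FG]{fujino-gongyo}
O.~Fujino, Y.~Gongyo, Log pluricanonical representations and the abundance
conjecture, Compos. Math. \textbf{150} (2014), 593--620.

\bibitem[G]{ega}
A.~Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme
partie, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{32} (1967).

\bibitem[HM]{hacon-mckernan}
C.~D.~Hacon, J.~McKernan, On Shokurov's rational connectedness conjecture,
Duke Math. J. \textbf{138} (2007), 119--136.

\bibitem[HX]{hacon-xu}
C.~D.~Hacon, C.~Xu, On finiteness of B-representations and semi-log canonical
abundance, Adv. Stud. Pure Math. \textbf{70} (2016), 361--377.

\bibitem[Ko1]{kollar-two}
J.~Koll\'ar, Two examples of surfaces with normal crossing singularities,
Sci. China Math. \textbf{54} (2011), 1707--1712.

\bibitem[Ko2]{kollar}
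J.~Koll\'ar, {\em Singularities of the minimal model program},
Cambridge Tracts in Mathematics \textbf{200}, Cambridge University Press, 2013.

\bibitem[LA]{abundance}
Log abundance via pluricanonical nonvanishing, preprint (2026).
arXiv:2612.25116

\bibitem[M]{mochizuki}
S.~Mochizuki, Correspondences on curves,
J. Pure Appl. Algebra \textbf{131} (1998), 227--244.

\end{thebibliography}
\end{document}
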